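\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{automata}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\sinit}{s_{\mathsf{init}}}
\newcommand{\X}{\operatorname{X}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\U}{\mathbin{\mathrm U}}
\newcommand{\W}{\mathbin{\mathrm W}}
\newcommand{\Op}{\mathbin{\mathrm O}}
\newcommand{\f}{\mathsf f}
\newcommand{\fd}{\mathsf f_{\mathrm{det}}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\coRE}{\textsf{coRE}}

\title{Synthesis for Global Window PCTL:\\ Short Proofs and a Tight Bound}
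\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a strategy enforce a bounded-horizon probabilistic property at every step of a Markov decision process (MDP)? Bordais, Busatto-Gaston, Guha and Raskin proved that this question is decidable for deterministic strategies and undecidable for randomized ones. We give a short proof of this result, including all of its complexity bounds. Undecidability is obtained on a single MDP with seven states, where a strategy is a sequence of vectors and the formula relates each vector to the next. Decidability is obtained by storing the probabilities of subformulae in place of finite pieces of strategies. This also lowers the deterministic upper bound from 2\EXP{} to \EXP, which is optimal.
\end{abstract}

\section{Introduction}

A strategy turns an MDP into a Markov chain, and the synthesis problem asks for a strategy whose chain meets a given specification. We consider the \emph{global window} specifications of Bordais, Busatto-Gaston, Guha and Raskin~\cite{BBGR22}. They have the form $\AG\Phi$, where $\Phi$ looks a bounded number of steps ahead and must hold after every reachable history. The formula $\Phi$ belongs to $L$-PCTL, the extension of PCTL with linear inequalities between probabilities. For example,
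\[
\AG\bigl(\mathsf{request}\Rightarrow \PP[\F^4\mathsf{grant}]\ge 3\,\PP[\F^4\mathsf{drop}]\bigr)
\]
says that, within four steps of any request, a grant is at least three times as likely as a drop. This formula is \emph{flat}, as its probabilities are not nested, and \emph{non-strict}, as it uses no strict inequality.

The main result of~\cite{BBGR22} locates the border of decidability for history-dependent strategies. Synthesis is decidable if they are deterministic. If they may randomize, it is \coRE-complete for flat non-strict formulae and $\Sigma^1_1$-hard for flat formulae.

\paragraph{Main technical contributions}
We reprove this result in full, with the improvements shown in Table~\ref{tbl}. No lemma of~\cite{BBGR22} is assumed. The other topics of that paper (memoryless strategies, formulae without $\AG$, and satisfiability) are not revisited.

\begin{table}[ht]
\centering
\caption{Synthesis of history-dependent strategies for global window $L$-PCTL. Our last two lower bounds hold for one fixed MDP with seven states.}
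\label{tbl}
\smallskip
\small
\begin{tabular}{l|l|l}
strategies, formulae & \cite{BBGR22} & this paper\\ \hline
deterministic, all & in 2\EXP, \EXP-hard & \EXP-complete (Thm.~\ref{thm:exp}, \ref{thm:exphard})\\
randomized, flat non-strict & \coRE-complete & \coRE-complete (Thm.~\ref{thm:core}, \ref{thm:corehard})\\
randomized, flat or all & $\Sigma^1_1$-hard & $\Sigma^1_1$-complete (Rem.~\ref{rem:sigma}, Thm.~\ref{thm:sigmahard})
\end{tabular}
\end{table}

There are two simplifications. The first concerns undecidability. The reduction of~\cite{BBGR22} compiles a counter machine into an MDP and packs both counters into one probability. It needs gadgets for initialisation, counter updates, zero tests, positivity tests, duplication, branching and halting. We put the whole machine in the formula and give each counter its own probability. Every counter operation becomes a linear condition, and the only probabilistic calculation left is equation~\eqref{eq:read}. Passing from \coRE-hardness to $\Sigma^1_1$-hardness takes two more conjuncts.

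The second concerns the upper bounds. In~\cite{BBGR22} they come from a fixed point over sets of finite strategy trees, with a compatibility relation between overlapping trees. For deterministic strategies we replace a tree by the list of probabilities that it gives to the subformulae. A tree has exponential size and the list has polynomial size, which saves an exponential. Membership in \coRE{} needs no fixed point, since the space of all strategies is already compact.

\paragraph{Related work}
Several of our ingredients come from~\cite{BBGR22}. The one-step equations of Section~\ref{sec:synth}, and the fact that deterministic strategies yield probabilities with polynomially many bits, are used there for formulae without $\AG$. That paper also uses compactness for the \coRE{} bound, lets a strategy write the configurations of an alternating machine, stores counters in the exponents of probabilities, and enforces recurrence by a countdown. What is new here is the MDP of Section~\ref{sec:undec} and the objects on which the fixed point is computed. We know of no other proof of the results of~\cite{BBGR22} in Table~\ref{tbl}, and of no earlier proof of the \EXP{} upper bound.

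Our algorithm is a type elimination in the style of Pratt~\cite{Pratt79}. Vectors of probabilities of subformulae were used by Chakraborty and Katoen for the satisfiability of bounded PCTL~\cite[Section~4]{CK15}. Ohlmann, Hamel-De le Court and Belardinelli~\cite{OHB25} add such vectors to the states of an MDP, with local constraints, to synthesise strategies for safety fragments of PCTL. Simulating machines by piecewise affine dynamics is classical, see for instance~\cite{KCG94}.

Br\'azdil, Bro\v{z}ek, Forejt and Ku\v{c}era~\cite{BBFK06} proved that synthesis is highly undecidable for PCTL with unbounded operators. Chodil and Ku\v{c}era~\cite{CK24} proved that PCTL satisfiability is undecidable. Like us, they link consecutive counter values through one-step and two-step probabilities. They need a convexity argument, because their formulae constrain averages over many successors. In our MDP only one successor continues the simulation, so no averaging occurs.

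\section{Preliminaries}\label{sec:prelim}

We use the setting of~\cite{BBGR22}. For a finite set $S$, let $\Dist(S)$ be the set of probability distributions on $S$.

\begin{definition}
An \emph{MDP} $\M$ consists of finite sets $S$ of states and $A$ of actions, an initial state $\sinit$, a distribution $P(s,a,\cdot)\in\Dist(S)$ for all $s\in S$ and $a\in A$, and a labelling of the states by sets of atomic propositions. The probabilities are rational and written in binary.
\end{definition}

A \emph{history} of length $n$ is a sequence $\rho=s_0a_0s_1\cdots s_n$ with $s_0=\sinit$ and $P(s_i,a_i,s_{i+1})>0$ for all $i<n$. We write $\last(\rho)=s_n$. A \emph{strategy} $\sigma$ assigns a distribution $\sigma(\rho,\cdot)\in\Dist(A)$ to each history. It is \emph{deterministic} if all the values $\sigma(\rho,a)$ are $0$ or $1$.

The Markov chain $\M[\sigma]$ has the histories as states. A history $\rho$ carries the labels of $\last(\rho)$, and moves to $\rho at$ with probability $\sigma(\rho,a)P(\last(\rho),a,t)$. Let $w_\sigma(\rho)$ be the product of these probabilities from $\sinit$ to $\rho$. We call $\rho$ \emph{reachable} if $w_\sigma(\rho)>0$.

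\paragraph{Window formulae}
State formulae $\Phi$ and path formulae $\varphi$ are given by
\begin{align*}
\Phi&::=p\mid\neg p\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid \textstyle\sum_{i=1}^n c_i\,\PP[\varphi_i]\succcurlyeq c_0,\\
\varphi&::=\X^\ell\Phi\mid\Phi\U^\ell\Phi\mid\Phi\W^\ell\Phi.
\end{align*}
Here $p$ is an atomic proposition and $\succcurlyeq$ is $\ge$ or $>$. As in~\cite{BBGR22}, the integers $c_i$ are written in binary and the \emph{horizons} $\ell\in\mathbb N$ in unary.

Number the positions of a path of $\M[\sigma]$ from $0$. The path satisfies $\X^\ell\Psi$ if $\Psi$ holds at position $\ell$. It satisfies $\Psi_1\U^\ell\Psi_2$ if $\Psi_2$ holds at some position $j\le\ell$ and $\Psi_1$ holds at all positions before $j$. It satisfies $\Psi_1\W^\ell\Psi_2$ if it satisfies $\Psi_1\U^\ell\Psi_2$ or if $\Psi_1$ holds at positions $0,\dots,\ell$. A state formula is evaluated at a history $\rho$ by reading $\PP[\varphi]$ as the probability $\PP^\sigma_\rho[\varphi]$ that a path from $\rho$ satisfies $\varphi$. We write $\X$ for $\X^1$, and $\F^\ell\Psi$ for $(p\vee\neg p)\U^\ell\Psi$.

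A formula is \emph{flat} if $\PP$ does not occur inside its path formulae, and \emph{non-strict} if $>$ does not occur in it. We freely use rational coefficients, the comparisons $\le$ and $=$, and implications whose premise does not contain $\PP$. These abbreviations preserve both properties.

\paragraph{The synthesis problem}
A strategy is \emph{winning} for the global window formula $\AG\Phi$ if $\Phi$ holds at all its reachable histories. Given $\M$ and $\Phi$, the \emph{synthesis problem} asks whether there is a winning strategy. \emph{Deterministic synthesis} asks whether there is a deterministic one.

\section{Synthesis for global window PCTL}\label{sec:synth}

Fix an MDP $\M$ and a formula $\AG\Phi$, and let $h\le|\Phi|$ bound the horizons in $\Phi$.

\paragraph{Evaluating window formulae}
Let $C$ consist of the path subformulae of $\Phi$ and of the formulae obtained from them by lowering the outermost horizon. Thus $|C|\le(h+1)|\Phi|$.

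A \emph{type} is a pair $(s,v)\in S\times[0,1]^C$. It gives a truth value $[\Psi]\in\{0,1\}$ to each state subformula $\Psi$ of $\Phi$: read the atomic propositions at $s$, and replace each outermost $\PP[\varphi]$ by $v(\varphi)$. The type \emph{satisfies} $\Psi$ if $[\Psi]=1$. It \emph{fits} a vector $e\in[0,1]^C$ if the following equations hold for all formulae of $C$, where $\Op$ stands for $\U$ or $\W$:
\begin{gather*}
v(\X^0\Psi)=[\Psi],\qquad
v(\Psi_1\U^0\Psi_2)=[\Psi_2],\qquad
v(\Psi_1\W^0\Psi_2)=\max([\Psi_1],[\Psi_2]),\\
v(\X^{\ell+1}\Psi)=e(\X^\ell\Psi),\qquad
v(\Psi_1\Op^{\ell+1}\Psi_2)=[\Psi_2]+(1-[\Psi_2])\,[\Psi_1]\;e(\Psi_1\Op^\ell\Psi_2).
\end{gather*}
The vector $e$ plays the role of the expected value of $v$ after one step.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a strategy. There is exactly one family of vectors $v_\rho\in[0,1]^C$, indexed by the reachable histories, such that each type $(\last(\rho),v_\rho)$ fits
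\[
e_\rho=\sum_{a,t}\sigma(\rho,a)\,P(\last(\rho),a,t)\;v_{\rho at},
\]
where terms with coefficient $0$ are omitted. It is given by $v_\rho(\varphi)=\PP^\sigma_\rho[\varphi]$.
\end{lemma}

\begin{proof}
For the true probabilities, $[\Psi]$ is the truth value of $\Psi$ at $\rho$, and the equations follow by conditioning on the first step. For uniqueness, order $C$ by the nesting depth of $\PP$, and then by the outermost horizon. The equation for $\varphi$ expresses $v_\rho(\varphi)$ through the values of strictly earlier formulae at $\rho$ and at its successors. By induction along this order, two solutions agree on $\varphi$ at all reachable histories.
\end{proof}

\paragraph{Fixed point characterisation}
Let $Z$ be a set of types. A \emph{witness in $Z$} for a type $(s,v)$ consists of a distribution $\alpha\in\Dist(A)$ and of a type $(t,v_{a,t})\in Z$ for each pair $(a,t)$ with $\alpha(a)P(s,a,t)>0$, such that
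\[
(s,v)\quad\text{fits}\quad\sum_{a,t}\alpha(a)\,P(s,a,t)\;v_{a,t}.
\]
Let $\f(Z)$ be the set of types of $Z$ that satisfy $\Phi$ and have a witness in $Z$. Define $\fd(Z)$ in the same way, with $\alpha$ required to be concentrated on one action. Both operators are monotone.

\begin{proposition}\label{prop:fix}
A winning strategy exists if and only if some fixed point of $\f$ contains a type $(\sinit,v)$. The same holds for deterministic strategies and $\fd$.
\end{proposition}

\begin{proof}
Let $\sigma$ be winning, and let $Z_\sigma$ be the set of the types $(\last(\rho),v_\rho)$ of Lemma~\ref{lem:local}. Each of them satisfies $\Phi$. Each has a witness in $Z_\sigma$, formed by $\sigma(\rho,\cdot)$ and the types of the successors of $\rho$. So $Z_\sigma$ is a fixed point, and it contains the type of the history $\sinit$.

Conversely, let $Z$ be a fixed point containing $(\sinit,v)$, and choose a witness in $Z$ for each of its types. Give the type $(\sinit,v)$ to the history $\sinit$. Once $\rho$ has a type, with witness $\alpha,(t,v_{a,t})_{a,t}$, set $\sigma(\rho,\cdot)=\alpha$ and give the type $(t,v_{a,t})$ to $\rho at$. The histories that receive a type are exactly the reachable ones, and $\sigma$ is arbitrary on the others. By Lemma~\ref{lem:local}, the assigned types record the true probabilities. They all satisfy $\Phi$, so $\sigma$ is winning.

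Both constructions preserve determinism.
\end{proof}

\paragraph{Flat, non-strict formulae}
In this case we can argue directly on the space of strategies.

\begin{theorem}\label{thm:core}
Synthesis is in \coRE{} for global window formulae that are flat and non-strict.
\end{theorem}

\begin{proof}
The strategies form the product space $\prod_\rho\Dist(A)$, which is compact by Tychonoff's theorem. The winning ones form the intersection, over all histories $\rho$, of the sets
\[
K_\rho=\{\sigma\mid w_\sigma(\rho)=0\ \text{ or }\ \Phi\text{ holds at }\rho\text{ in }\M[\sigma]\}.
\]
As $\Phi$ is flat, the truth of a path subformula $\varphi$ depends only on the labels at positions $0,\dots,h$. Hence $\PP^\sigma_\rho[\varphi]$ is a computable polynomial, with rational coefficients, in finitely many coordinates $\sigma(\rho',a)$. So is $w_\sigma(\rho)$. As $\Phi$ is non-strict, $K_\rho$ is defined by finitely many non-strict polynomial inequalities combined with $\wedge$ and $\vee$. It is therefore closed.

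By compactness, there is no winning strategy if and only if, for some $n$, the finitely many sets $K_\rho$ with $\rho$ of length at most $n$ have an empty intersection. For a given $n$, this is a first-order sentence over the ordered field of real numbers, and such sentences are decidable~\cite{Tarski51}. Trying $n=0,1,2,\dots$ recognises the negative instances.
\end{proof}

\begin{remark}\label{rem:sigma}
For arbitrary global window formulae, synthesis is in $\Sigma^1_1$. By Lemma~\ref{lem:local}, it asks for countably many reals $\sigma(\rho,a),v_\rho(\varphi)\in[0,1]$ such that, for every history $\rho$, $\sigma(\rho,\cdot)$ is a distribution, and either $w_\sigma(\rho)=0$ or $(\last(\rho),v_\rho)$ fits $e_\rho$ and satisfies $\Phi$. For each $\rho$ this is a computable Boolean combination of polynomial inequalities. The whole condition is thus arithmetical in the binary expansions of these reals.
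\end{remark}

\paragraph{Deterministic strategies}
A deterministic strategy only produces types on a finite grid, which turns Proposition~\ref{prop:fix} into an algorithm.

\begin{theorem}\label{thm:exp}
Deterministic synthesis is in \EXP{} for global window formulae.
\end{theorem}

\begin{proof}
Let $D$ be the product of the denominators of the probabilities in $\M$, and let
\[
T=S\times\{\,j/D^{h}\mid j=0,\dots,D^h\,\}^C .
\]
The numbers $\log D$, $h$ and $|C|$ are polynomial in the size of the input, hence so is $\log|T|$.

If $\sigma$ is deterministic, all transition probabilities of $\M[\sigma]$ are multiples of $1/D$. Once $\sigma$ is fixed, every state subformula, nested or not, is just a set of states of $\M[\sigma]$. The truth of $\varphi\in C$ on a path of $\M[\sigma]$ thus depends only on its first $h$ transitions, and $\PP^\sigma_\rho[\varphi]$ is a multiple of $1/D^h$. So the fixed point $Z_\sigma$ built in the proof of Proposition~\ref{prop:fix} is included in $T$. It remains to decide whether some fixed point of $\fd$ included in $T$ contains a type $(\sinit,v)$.

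The sequence $T\supseteq\fd(T)\supseteq\fd^2(T)\supseteq\cdots$ stabilises within $|T|$ steps. By monotonicity, its limit is the greatest fixed point included in $T$. In one step we try, for each type, at most $|A|\,|T|^{|S|}$ candidate witnesses, and each is checked in polynomial time. The total time is exponential.
\end{proof}

The resulting strategy only remembers the current type, so exponentially many memory states suffice.

\begin{theorem}\label{thm:exphard}
Deterministic synthesis is \EXP-hard, already for global window formulae that are flat and non-strict.
\end{theorem}

\begin{proof}
Every language in \EXP{} is decided by an alternating Turing machine in polynomial space~\cite{CKS81}. We make the usual assumptions that all computations halt and that each non-halting configuration has two, possibly equal, successors. Given an input, code the configurations by words of $k$ bits, with $k$ polynomial, and let $x_{\mathsf{init}}$ code the initial one. As in the Cook--Levin theorem, we build in polynomial time a Boolean formula $R(x,y^0,y^1)$ on $3k$ variables which, when $x$ codes a configuration, says that
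\begin{itemize}
\item $x$ is universal and $y^0,y^1$ are its two successors, or
\item $x$ is existential and $y^0=y^1$ is one of its successors, or
\item $x$ is accepting and $y^0=y^1=x$.
\end{itemize}
The input is accepted if and only if some map $\lambda\colon\{0,1\}^*\to\{0,1\}^k$ satisfies
\begin{equation}\label{eq:tree}
\lambda(\varepsilon)=x_{\mathsf{init}}\qquad\text{and}\qquad R(\lambda(z),\lambda(z0),\lambda(z1))\ \text{ for all }z\in\{0,1\}^*.
\end{equation}
Indeed, such a map is an accepting computation tree in which existential moves are duplicated and leaves are repeated forever.

Our MDP alternates between writing $k$ bits and tossing a coin. Its actions are $0$ and $1$. Its states are the triples $(d,i,b)$ with $d,b\in\{0,1\}$ and $0\le i\le k$, and an initial state. For $i<k$, action $a$ leads from $(d,i,b)$ to $(d,i+1,a)$. From $(d,k,b)$, each action leads to $(0,0,0)$ and $(1,0,0)$ with probability $\frac12$ each. The state $(d,i,b)$ is labelled $\mathsf{side}_d$, and also $\mathsf{start}$ if $i=0$ and $\mathsf{one}$ if $b=1$. The initial state is a fresh copy of $(0,0,0)$ with the extra label $\mathsf{init}$.

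After each sequence $z$ of coin tosses, a deterministic strategy writes one word $\lambda(z)$, and every map $\lambda$ arises in this way. At the history labelled $\mathsf{start}$ where the writing of $\lambda(z)$ begins, we have, for $1\le i\le k$ and $d\in\{0,1\}$,
\[
\PP[\X^i\mathsf{one}]=\lambda(z)_i,\qquad 2\,\PP[\X^{k+1+i}(\mathsf{one}\wedge\mathsf{side}_d)]=\lambda(zd)_i .
\]
Let these two terms stand for the variables $x_i$ and $y^d_i$. Push the negations of $R$ down to the variables. Then write a positive literal as ``term $=1$'' and a negative literal as ``term $=0$''. The formula
\[
\Phi=(\mathsf{init}\Rightarrow x=x_{\mathsf{init}})\wedge\bigl(\mathsf{start}\Rightarrow R(x,y^0,y^1)\bigr)
\]
is flat and non-strict, and a deterministic strategy is winning for $\AG\Phi$ exactly when its map $\lambda$ satisfies~\eqref{eq:tree}.
\end{proof}

\section{Undecidability}\label{sec:undec}

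This section is independent of Section~\ref{sec:synth}. A \emph{two-counter machine} has locations $1,\dots,m$ and a finite non-empty set $\Delta$ of transitions $(q,\mathit{op},j,q')$, with $j\in\{1,2\}$. Such a transition moves from location $q$ to location $q'$ and applies $\mathit{op}$ to the counter $c_j$. The operation $\mathsf{inc}$ adds $1$, the operation $\mathsf{dec}$ requires $c_j>0$ and subtracts $1$, and the operation $\mathsf{zero}$ requires $c_j=0$. Runs start in the configuration $(q,c_1,c_2)=(1,0,0)$. A run is \emph{recurrent} if it visits location $1$ infinitely often.

\begin{theorem}[\cite{Minsky67,AH94}]\label{thm:minsky}
Deciding whether a two-counter machine has an infinite run is \coRE-hard. Deciding whether it has a recurrent run is $\Sigma^1_1$-hard.
\end{theorem}

Both reductions use the MDP $\mathcal N$ of Figure~\ref{fig}. Its states are $\sinit,s,r_0,\dots,r_4$, each labelled by its own name, and its actions are $s,r_0,\dots,r_4$. From $\sinit$ and from $s$, an action leads with probability $1$ to the state of the same name. The states $r_i$ are absorbing under all actions.

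\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,initial text=,every state/.style={minimum size=8mm,inner sep=1pt}]
\node[state,initial] (i) at (-1.4,0) {$\sinit$};
\node[state] (s) at (1.4,0) {$s$};
\path[->] (i) edge (s) (s) edge[loop right] (s);
\foreach \k in {0,...,4}{
  \node[state] (r\k) at (1.7*\k-3.4,-2) {$r_{\k}$};
  \path[->] (i) edge (r\k) (s) edge (r\k) (r\k) edge[loop below] (r\k);
}
\end{tikzpicture}
\caption{The MDP $\mathcal N$. All randomness comes from the strategy. The probabilities of $r_0,\dots,r_3$ store four numbers, and $r_4$ takes the unused probability.}
\label{fig}
\end{figure}

A \emph{constraint} is a combination, by $\wedge$ and $\vee$, of linear inequalities with rational coefficients. Let $I(x)$ and $R(x,x')$ be constraints on the variables $x=(x_0,\dots,x_3)$ and $x'=(x'_0,\dots,x'_3)$. An \emph{orbit} of $(I,R)$ is an infinite sequence $u^0,u^1,\dots$ in $[0,1]^4$ such that $I(u^0)$ holds and $R(u^n,u^{n+1})$ holds for all $n$.

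\begin{proposition}\label{prop:orbit}
From $I$ and $R$ one can compute a flat formula $\Phi$ such that $\mathcal N$ has a winning strategy for $\AG\Phi$ if and only if $(I,R)$ has an orbit. If $I$ and $R$ have no strict inequality, then $\Phi$ is non-strict.
\end{proposition}

\begin{proof}
For $0\le i\le3$, substitute $x_i:=8\,\PP[\X r_i]$ and $x'_i:=16\,(\PP[\X^2r_i]-\PP[\X r_i])$ in
\[
\Phi=\bigl(\sinit\Rightarrow I(x)\bigr)\wedge\Bigl((\sinit\vee s)\Rightarrow\bigl(\PP[\X s]=\tfrac12\wedge\textstyle\bigwedge_{i=0}^3 x_i\le1\wedge R(x,x')\bigr)\Bigr).
\]
Let $\rho_n$ be the unique history of length $n$ that avoids $r_0,\dots,r_4$. At all other histories $\Phi$ holds trivially. Call $\sigma$ \emph{balanced} if $\sigma(\rho_n,s)=\frac12$ for all $n$. A winning strategy is balanced, by induction on $n$: if $\rho_n$ is reachable, then $\Phi$ forces $\sigma(\rho_n,s)=\frac12$, so $\rho_{n+1}$ is reachable.

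Let $\sigma$ be balanced, and put $u^n_i=8\,\sigma(\rho_n,r_i)$ for $0\le i\le 3$. Every $\rho_n$ is reachable and, since $r_i$ is absorbing,
\begin{equation}\label{eq:read}
\PP^\sigma_{\rho_n}[\X r_i]=\frac{u^n_i}{8},\qquad
\PP^\sigma_{\rho_n}[\X^2r_i]=\frac{u^n_i}{8}+\frac12\cdot\frac{u^{n+1}_i}{8}.
\end{equation}
So $x$ and $x'$ evaluate at $\rho_n$ to $u^n$ and $u^{n+1}$. Hence $\sigma$ is winning if and only if $(u^n)_n$ is an orbit. Finally, every sequence in $[0,1]^4$ comes from a balanced strategy, which gives to $r_4$ the remaining probability $\frac12-\frac18\sum_{i=0}^3u^n_i\ge0$.
\end{proof}

It remains to describe the runs of a machine as orbits.

\begin{theorem}\label{thm:corehard}
Synthesis is \coRE-hard for global window formulae that are flat and non-strict, already on the fixed MDP $\mathcal N$.
\end{theorem}

\begin{proof}
Say that $u\in[0,1]^4$ \emph{codes} the configuration $(q,c_1,c_2)$ if $(u_0,u_1,u_2)=(1/q,\,2^{-c_1},\,2^{-c_2})$. Let $I$ be $x_0=x_1=x_2=1$, which says that $x$ codes the initial configuration. Let
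\[
R=\bigvee_{(q,\mathit{op},j,q')\in\Delta}\Bigl(x_0=\tfrac1q\ \wedge\ x'_0=\tfrac1{q'}\ \wedge\ x'_{3-j}=x_{3-j}\ \wedge\ E_{\mathit{op},j}\Bigr),
\]
where
\[
E_{\mathsf{inc},j}:\ x'_j=\tfrac12x_j,\qquad
E_{\mathsf{dec},j}:\ x'_j=2x_j,\qquad
E_{\mathsf{zero},j}:\ x'_j=x_j=1.
\]
If $u$ codes a configuration and $u'\in[0,1]^4$, then $R(u,u')$ holds exactly when $u'$ codes a successor of that configuration. In particular, a counter equal to $0$ cannot be decremented, as this would require $u'_j=2$. By induction, the orbits of $(I,R)$ are exactly the sequences that code infinite runs. Proposition~\ref{prop:orbit} and Theorem~\ref{thm:minsky} give the result.
\end{proof}

The coordinate $x_3$ has not been used so far. With one strict inequality, it becomes a deadline for the next visit to location $1$.

\begin{theorem}\label{thm:sigmahard}
Synthesis is $\Sigma^1_1$-hard for flat global window formulae, already on the fixed MDP $\mathcal N$.
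\end{theorem}

\begin{proof}
With $I$ and $R$ as above, let
\[
R^+=R\ \wedge\ x_3>0\ \wedge\ (x_0=1\ \vee\ x'_3=2x_3).
\]
An orbit of $(I,R^+)$ codes an infinite run. If this run avoided location $1$ from some step on, then the positive number $u^n_3$ would double at every later step and leave $[0,1]$. So the run is recurrent.

Conversely, take a recurrent run, and let $\delta_n\ge0$ be least such that the run is in location $1$ at step $n+\delta_n$. Let $u^n$ code the configuration at step $n$, with $u^n_3=2^{-\delta_n}$. If the location at step $n$ is not $1$, then $\delta_{n+1}=\delta_n-1$, so $u^{n+1}_3=2u^n_3$. Thus $(u^n)_n$ is an orbit of $(I,R^+)$. Proposition~\ref{prop:orbit} and Theorem~\ref{thm:minsky} again give the result.
\end{proof}

\end{document}
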